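\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{foo}[theorem]{Remarks}
\newenvironment{Remarks}{\begin{foo}\rm}{\end{foo}}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\ang}[1]{\left<#1\right>}
\newcommand{\crl}[1]{\left\{#1\right\}}
\newcommand{\E}[1]{{\rm E}\left[#1\right]}
\newcommand{\F}{{\cal F}}
\newcommand{\R}{{\cal R}^{\infty}}
\newcommand{\A}{{\cal A}^1}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\Z}{{\cal Z}}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator*{\esup}{ess\,sup}

\title{A Short Proof of the Dual Characterization of Time-Consistency
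for Risk Measures on Discrete-Time Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cheridito, Delbaen and Kupper characterized the time-consistency of coherent
and convex risk measures for bounded discrete-time processes in terms of their
representing functionals. We give a short proof, for finite and infinite time
horizon. A stopping time divides both the value processes and the dual
variables into classes, and the two directions of the convex criterion follow
by minimizing first within a class. The coherent criterion is obtained without
any representation theorem. We also prove the conditional representation
theorem without the Krein--\v{S}mulian theorem, and we correct a positivity
condition in the infinite-horizon case.
\end{abstract}

\section{Introduction}

Coherent risk measures go back to Artzner et al. (1999) and Delbaen (2002),
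convex ones to F\"ollmer and Schied (2002) and Frittelli and Rosazza Gianin
(2002). Delbaen (2006) and Artzner et al. (2007) related time-consistency to the
m-stability of a set of probability measures. Cheridito, Delbaen and Kupper
(2004), called CDK below, treat risk measures for bounded discrete-time
processes. Their main result is a dual description of time-consistency:
stability under concatenation in the coherent case (Theorems 4.14 and 4.16), and
a recursion for penalty functions in the convex case (Theorems 4.19 and 4.22).
All such numbers refer to their preprint of October 2004.

Three of these four theorems are proved in CDK through a decomposition of
acceptance sets. Theorem 4.14 also rests on a conditional representation theorem
(Theorem 3.15), hence on the Krein--\v{S}mulian theorem, and on refinements of
the representation for coherent and for relevant functionals. For random
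variables, the recursion is the cocycle condition of F\"ollmer and Penner (2006)
and Bion-Nadal (2008). The general proofs in Bion-Nadal (2009) and Acciaio and
Penner (2011) use acceptance sets together with a representation under each
absolutely continuous measure. Acciaio et al. (2012) carry the criterion for the
minimal penalty over to processes by decomposing measures on the optional
sigma-algebra. Dual representations of compositions are studied in Cheridito and
Kupper (2011), and Ferrari et al. (2026) use such a representation and a minimax
theorem for cash-subadditive risk measures.

Our proof is based on the following symmetry. Fix a stopping time $\theta$.
Put two value processes in the same class if they agree before $\theta$ and
have the same utility at $\theta$. Put two dual variables in the same class if
they agree before $\theta$ and have the same conditional mass left at $\theta$.
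Time-consistency says that the utility is constant on classes of the first kind.
The recursion says that the penalty is the expected future penalty plus a term
that is constant on classes of the second kind. The pairing between the two
spaces splits into a term that depends only on the two classes and a remainder,
and Proposition \ref{key} minimizes the remainder over a class of either kind.
Each direction of the convex criterion then takes one displayed formula.

Several ingredients are known. The splitting of a process underlies the
decomposition of acceptance sets in Delbaen (2006) and CDK. Part 1 of
Proposition \ref{key} is a standard lemma, see Acciaio and Penner (2011).
Pasting near-minimizers, localizing test processes and mixing with a strictly
positive element all occur in CDK, as does the normalization in the proof of
Theorem \ref{rep}. Lemma \ref{sep} adapts the Banach--Dieudonn\'e induction
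(Dunford and Schwartz, 1958, Section V.5) to the lattice $L^\infty$, starting
from a closedness argument as in Delbaen (2002). What we add is the shorter
route. The four theorems are proved without acceptance sets, representation
theorems, changes of measure or compactness. They need only the basic property
of essential infima and one application of the Hahn--Banach theorem.

We prove them under the hypotheses of CDK or weaker ones. One assertion has to
be amended. For infinite horizon, Theorem 4.14 of CDK contains a formula whose
index set can be empty, in which case the formula is false. We prove it in all
other cases, and give a version that always holds.

The paper is divided as follows. Section 2 fixes the notation. Section 3
contains the two minimizations. It also contains a direct proof of the
representation theorem, which identifies the functionals covered by the criteria
but is not needed to prove them. The criteria are proved in Section 4, and
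Section 5 gives the example that forces the amendment.

\section{The setup and notation}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\in\mathbb N},P)$
with trivial $\F_0$. Relations between random variables hold almost surely, and
$0\cdot(\pm\infty):=0$. The horizon $T$ is a stopping time with values in
$\mathbb N\cup\{\infty\}$; from Section 4 on it is deterministic. Processes are
considered only up to $T$. The letters $s,t$ denote times in $\mathbb N$, and
$\tau\le\theta$ finite stopping times, none of them exceeding $T$.

Let $\R$ be the space of bounded adapted processes and $\R_\theta$ the subspace
of those that vanish before $\theta$. Let $\A$ be the space of adapted processes
$a$ with $\E{\sum_t|a_t|}<\infty$, and $\A_+$ its positive cone. This is an
$L^1$-space with dual $\R$. (Our $a_t$ is the increment $\Delta a_t$ of CDK.)
Set
$$
\ang{X,a}_\theta:={\rm E}\Big[\sum_{t\ge\theta}X_ta_t\;\Big|\;\F_\theta\Big],
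\qquad \ang{X,a}:=\ang{X,a}_0,\qquad m_\theta(a):=\ang{1,a}_\theta,
$$
$$
\D_\theta:=\crl{a\in\A_+\mid a\text{ vanishes before }\theta,\ m_\theta(a)=1}.
$$
The normalized tail $N_\theta a\in\D_\theta$ of $a\in\A_+$ is
$a1_{[\theta,\infty)}/m_\theta(a)$ on $\{m_\theta(a)>0\}$, and the unit mass at
time $\theta$ elsewhere. Thus
$\ang{X,a}_\theta=m_\theta(a)\ang{X,N_\theta a}_\theta$.

For $a,b\in\A_+$ and $A\in\F_\theta$, the concatenation is
$$
a\oplus^\theta_A b:=
\begin{cases}
a1_{[0,\theta)}+m_\theta(a)N_\theta b&\text{on }A\cap\{m_\theta(b)>0\},\\
a&\text{elsewhere.}
\end{cases}
$$
We omit $A$ if $A=\Omega$. A subset of $\A_+$ is stable under concatenation if
it is closed under all the operations $\oplus^\theta_A$.

For $a,c\in\A_+$, write $c\sim_\theta a$ if $c=a$ before $\theta$ and
$m_\theta(c)=m_\theta(a)$. Always $a\oplus^\theta_Ab\sim_\theta a$, and
$c\sim_\theta a$ implies $c=a\oplus^\theta N_\theta c$. So the class of $a$ is
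$\{a\oplus^\theta b\mid b\in\D_\theta\}$. The tower property gives
\begin{align}
\ang{Y,c}_\tau&=\ang{Y,a}_\tau
&&\text{if $c\sim_\theta a$ and $Y\in\R$ is constant from $\theta$ on,}
\label{head}\\
\ang{Z,a}_\tau&=\E{\ang{Z,a}_\theta\mid\F_\tau}
&&\text{if }Z\in\R_\theta. \label{tail}
\end{align}
In particular, $m_\tau$ is constant on classes, and $\D_\tau$ is a union of
classes.

The essential infimum of a family of random variables is the infimum of a
countable subfamily (Neveu, 1975, Proposition VI.1.1). This has a familiar
consequence.

\begin{lemma}\label{inter}
If a non-empty family ${\cal H}\subset L^1$ is closed under pairwise minima,
then $\einf_{h\in{\cal H}}\E{h\mid\F_\tau}=\E{\einf{\cal H}\mid\F_\tau}$.
\end{lemma}
\begin{proof}
The inequality $\ge$ is clear. For $\le$, take a sequence in ${\cal H}$ that
decreases to $\einf{\cal H}$ and use monotone convergence.
\end{proof}

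\section{Conditional monetary utility functionals}

The stopping time $\theta$ is fixed in this section. Like CDK, we work with
utility functionals, the negatives of risk measures.

\subsection{Definitions}

\begin{definition}
A monetary utility functional at $\theta$ is a mapping
$\phi:\R\to L^\infty(\F_\theta)$ such that, for $X,Y\in\R$, $A\in\F_\theta$ and
$f\in L^\infty(\F_\theta)$,\\[1mm]
{\rm (0)} $\phi(1_AX1_{[\theta,\infty)})=1_A\phi(X)$,\\
{\rm (1)} $X\le Y$ implies $\phi(X)\le\phi(Y)$,\\
{\rm (2)} $\phi(X+f1_{[\theta,\infty)})=\phi(X)+f$.\\[1mm]
It is concave if it is concave on $\R_\theta$ for $\F_\theta$-measurable weights.
It is coherent if, in addition, $\phi(fX)=f\phi(X)$ for $f\ge0$ and
$X\in\R_\theta$.
\end{definition}
By (0), $\phi(0)=0$, and the value of $\phi(X)$ on $A\in\F_\theta$ depends only
on the values of $X$ on $A$ from $\theta$ on.

\begin{definition}
A penalty function $\gamma$ assigns to each $b\in\D_\theta$ an
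$\F_\theta$-measurable $\gamma(b)$ with values in $[-\infty,0]$, in such a way
that $\esup_b\gamma(b)=0$. It is local (``special'' in CDK) if
$\gamma(b)=\gamma(b')$ on every $A\in\F_\theta$ on which $b=b'$. It represents
$\phi$ if
\begin{equation}\label{repr}
\phi(X)=\einf_{b\in\D_\theta}\crl{\ang{X,b}_\theta-\gamma(b)},\qquad X\in\R.
\end{equation}
We extend $\gamma$ to $\A_+$ by $\gamma(a):=m_\theta(a)\gamma(N_\theta a)$.
\end{definition}
The conjugate of a monetary utility functional is
$$
\phi^\#(a):=\einf_{X\in\R}\crl{\ang{X,a}_\theta-m_\theta(a)\phi(X)},
\qquad a\in\A_+.
$$
It is non-positive and local, and $\phi^\#(a)=m_\theta(a)\phi^\#(N_\theta a)$.
If $\gamma$ represents $\phi$, then
$\gamma(b)\le\phi^\#(b)\le\ang{X,b}_\theta-\phi(X)$ for all $b\in\D_\theta$ and
$X\in\R$. So $\phi^\#$ then represents $\phi$ too, and is the largest penalty
function that does.

\subsection{Minimizing over a class}

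For a monetary utility functional $\phi$ at $\theta$, set
$$
R_\theta X:=X1_{[0,\theta)}+\phi(X)1_{[\theta,\infty)},\qquad
\Z_\theta:=\crl{Z\in\R_\theta\mid\phi(Z)=0}.
$$
By (0) and (2), $X-R_\theta X\in\Z_\theta$. Moreover, $R_\theta(Y+Z)=Y$ whenever
$Y\in\R$ is constant from $\theta$ on and $Z\in\Z_\theta$. So the sets
$Y+\Z_\theta$ partition $\R$; they are the classes of value processes described
in the introduction.

\begin{proposition}\label{key}
Let $a\in\A_+$ and $\tau\le\theta$.\\[1mm]
{\bf 1.} $\displaystyle
\einf_{Z\in\Z_\theta}\ang{Z,a}_\tau=\E{\phi^\#(a)\mid\F_\tau}$.\\[1mm]
{\bf 2.} If a local penalty function $\gamma$ represents $\phi$, then
$$
\einf_{c\sim_\theta a}\crl{\ang{Z,c}_\tau-\E{\gamma(c)\mid\F_\tau}}=0
\qquad\text{for all }Z\in\Z_\theta.
$$
\end{proposition}
\begin{proof}
1. The family $\{\ang{Z,a}_\theta\mid Z\in\Z_\theta\}$ has essential infimum
$\phi^\#(a)$, because
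$\ang{X-R_\theta X,a}_\theta=\ang{X,a}_\theta-m_\theta(a)\phi(X)$. It is closed
under minima, because $1_AZ+1_{A^c}Z'\in\Z_\theta$ for $Z,Z'\in\Z_\theta$ and
$A\in\F_\theta$. Apply Lemma \ref{inter} and \eqref{tail}.

2. For $b\in\D_\theta$, put $h(b):=\ang{Z,b}_\theta-\gamma(b)$, so that
$\einf_bh(b)=\phi(Z)=0$. By \eqref{tail} and locality, the expression in braces
at $c=a\oplus^\theta b$ equals $\E{m_\theta(a)h(b)\mid\F_\tau}\ge0$. Choose
$b^n\in\D_\theta$ with $\inf_nh(b^n)=0$. Given $\varepsilon>0$, let
$A_n\in\F_\theta$ be the event that $n$ is the first index with
$h(b^n)<\varepsilon$. Then $b:=\sum_n1_{A_n}b^n\in\D_\theta$, and
$h(b)<\varepsilon$ by locality. For this $b$ the expression is at most
$\varepsilon\E{m_\theta(a)\mid\F_\tau}$.
\end{proof}
Each element $X$ of the acceptance set
$\C_\phi:=\{X\in\R_\theta\mid\phi(X)\ge0\}$ dominates
$X-R_\theta X\in\Z_\theta\subset\C_\phi$. Hence
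$\phi^\#(a)=\einf_{X\in\C_\phi}\ang{X,a}_\theta$, which is the definition of
$\phi^\#$ in CDK.

\subsection{Representations}

Nothing in this subsection is used later. In place of the Krein--\v{S}mulian
theorem we construct a norm neighborhood on which only sigma-additive
functionals can be bounded above.

\begin{lemma}\label{sep}
Let $\nu$ be a probability measure and $\C\subset L^\infty(\nu)$ a non-empty
convex set with $\C+L^\infty_+\subset\C$ that contains the limits of its bounded
decreasing sequences. For each $X\in L^\infty(\nu)\setminus\C$ there is a
$g\in L^1_+(\nu)$ with $\int Xg\,d\nu<\inf_{Y\in\C}\int Yg\,d\nu$.
\end{lemma}
\begin{proof}
After a translation, $X=0$. If a bounded sequence $(Y^j)$ in $\C$ converges
almost everywhere to $Y$, then $\sup_{i\ge j}Y^i\in\C$ decreases to $Y$, so
$Y\in\C$. Hence the bounded convex sets $\C_n:=\{Y\in\C\mid0\le Y\le n\}$ are
closed, and thus weakly compact, in $L^2(\nu)$. The sets
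$$
U_k(\delta):=\Big\{Y\in L^2(\nu)\;\Big|\;\int(Y-k)^+d\nu\le\delta\Big\}
$$
are closed and convex. We choose $\delta_0,\delta_1,\ldots>0$ such that
\begin{equation}\label{empty}
\C_n\cap\bigcap_{k<n}U_k(\delta_k)=\emptyset\qquad\text{for all }n\in\mathbb N.
\end{equation}
For $n=0$ this says $0\notin\C$. Suppose it holds for $n$. As
$\delta\downarrow0$, the weakly compact sets
$\C_{n+1}\cap\bigcap_{k<n}U_k(\delta_k)\cap U_n(\delta)$ decrease to the empty
set in \eqref{empty}. So one of them is empty, and this gives $\delta_n$.

The convex set $U:=L^\infty(\nu)\cap\bigcap_kU_k(\delta_k)$ contains the ball of
radius $1\wedge\delta_0$. It does not meet $\C$: for $Y\in U\cap\C$, the function
$Y^+$ would lie in $U\cap\C_n$ for large $n$. By the Hahn--Banach theorem there
is a norm-continuous linear functional $\mu$ with $\mu\le1$ on $U$ and $\mu\ge1$
on $\C$. It is positive, since $-L^\infty_+\subset U$. If
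$n\nu(B)\le\min_{k<n}\delta_k$, then $n1_B\in U$, so $\mu(1_B)\le1/n$. Therefore
$\mu$ is sigma-additive and has a density $g\in L^1_+(\nu)$.
\end{proof}

\begin{theorem}[CDK, Theorem 3.15]\label{rep}
For a mapping $\phi$ on $\R$, the following statements are equivalent.\\[1mm]
{\rm (i)} Some penalty function on $\D_\theta$ represents $\phi$.\\
{\rm (ii)} $\phi$ is a concave monetary utility functional at $\theta$, and
$\C_\phi$ is $\sigma(\R,\A)$-closed.\\
{\rm (iii)} $\phi$ is a concave monetary utility functional at $\theta$, and
$\phi(X^n)\downarrow\phi(X)$ whenever $X^n\downarrow X$ in $\R$.\\[1mm]
If they hold, $\phi^\#$ is local and is the largest penalty function
representing $\phi$.
\end{theorem}
\begin{proof}
Under (i), $\phi(0)=0$, and the remaining properties of a concave monetary
utility functional are read off from \eqref{repr}. Exchanging the infimum over
$n$ with the one over $b$ gives (iii).

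The space $\R_\theta$ is $L^\infty(\nu)$, where $\nu$ is the normalized
restriction of $P\otimes\sum_t2^{-t}\delta_t$ to the optional subsets of
$\{(\omega,t)\mid\theta(\omega)\le t\le T(\omega)\}$. Under (iii), and by
dominated convergence also under (ii), $\C_\phi$ satisfies the hypotheses of
Lemma \ref{sep}. Hence
\begin{equation}\label{half}
\C_\phi=\Big\{Y\in\R_\theta\;\Big|\;\ang{Y,a}\ge\inf_{Z\in\C_\phi}\ang{Z,a}
\text{ for all }a\in\A_+\Big\},
\end{equation}
and so (iii) implies (ii).

Assume (ii). Let $\psi(X)\ge\phi(X)$ be the right-hand side of \eqref{repr} with
$\gamma=\phi^\#$. Put $f:=\psi(X)\wedge(\phi(X)+1)$ and
$Y:=(X-f)1_{[\theta,\infty)}$. Then $\ang{Y,a}_\theta\ge\phi^\#(a)$ for all
$a\in\D_\theta$, and by normalization for all $a\in\A_+$. Proposition
\ref{key}.1 with $\tau=0$ gives
$\ang{Y,a}\ge\inf_{Z\in\Z_\theta}\ang{Z,a}$, so $Y\in\C_\phi$ by \eqref{half}.
Thus $\phi(X)\ge f$, which forces $\psi(X)=\phi(X)$. The case $X=0$ shows that
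$\phi^\#$ is a penalty function, and (i) follows. The last assertion was noted
in Subsection 3.1.
\end{proof}

\section{Processes of monetary utility functionals}

From now on $T\in\mathbb N\cup\{\infty\}$. A monetary utility process is a
family $(\phi_t)$ in which each $\phi_t$ is a monetary utility functional at
$t$. Setting $\phi_\theta(X):=\phi_t(X)$ on $\{\theta=t\}$ defines a monetary
utility functional at $\theta$. The symbols $R_\theta$ and $\Z_\theta$ refer to
this functional.

\subsection{Time-consistency}

\begin{definition}
The process $(\phi_t)$ is time-consistent if $\phi_t=\phi_t\circ R_\theta$
whenever $t\le\theta$.
\end{definition}

\begin{Remarks}\label{rem}$\mbox{}$\\
{\bf 1.} Time-consistency gives $\phi_\tau=\phi_\tau\circ R_\theta$ for all
$\tau\le\theta$. On $\{\tau=t\}$, use the definition with $\theta\vee t$ and
property (0).\\
{\bf 2.} Suppose each $\phi_t$ is represented by a local penalty function
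$\gamma_t$. Then $\phi_\theta$ is represented by the local penalty function
given by $\gamma_\theta(b):=\gamma_t(N_tb)$ on $\{\theta=t\}$. Indeed,
$\D_\theta$ and $\D_t$ have the same restrictions to $\{\theta=t\}$.\\
{\bf 3.} If $T<\infty$, it is enough that $\phi_t=\phi_t\circ R_{t+1}$ for all
$t<T$. To see this, put $Y=R_\theta X$. We show by backward induction that
$\phi_t(X)=\phi_t(Y)$ on $\{\theta\ge t\}$. On $\{\theta=t\}$ this holds by the
definition of $Y$, which settles $t=T$. On $\{\theta>t\}\in\F_t$, the induction
hypothesis gives $R_{t+1}X=R_{t+1}Y$, and (0) completes the step.
\end{Remarks}

\subsection{The coherent case}

The functional $\phi_t$ is called relevant if
$\phi_t(-\varepsilon1_A1_{[s,\infty)})<0$ on $A$ for all $\varepsilon>0$, all
$s$ and all $A\in\F_s$. A process is relevant if every $\phi_t$ is. For
$\Q\subset\D_0$, set
$$
\phi^\Q_\theta(X):=\einf_{a\in\Q}\frac{\ang{X,a}_\theta}{m_\theta(a)},
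$$
where the quotient is $+\infty$ on $\{m_\theta(a)=0\}$. Note that
$\phi^\Q_\theta=\phi^\Q_t$ on $\{\theta=t\}$. Define
$$
\D^+:=\crl{a\in\D_0\mid m_t(a)>0\text{ for all }t},\qquad
\D^e:=\Big\{a\in\D_0\;\Big|\;\sum_{s\ge t}a_s>0\text{ for all }t\Big\}.
$$
CDK use $\D^e$, which is contained in $\D^+$. For $T<\infty$ both sets equal
$\{a\in\D_0\mid a_T>0\}$.

Both sets are stable under concatenation. Indeed, for $a,b\in\D^+$, the process
$c=a\oplus^\theta_Ab$ coincides from $\theta$ on with $a$ or with a strictly
positive $\F_\theta$-measurable multiple of $b$. This settles $\D^e$, and gives
$m_t(c)>0$ on $\{\theta\le t\}$. On $\{\theta>t\}$, $m_t(c)=m_t(a)>0$ by
\eqref{head}.

\begin{theorem}[cf. CDK, Theorem 4.14]\label{cohnec}
Let $(\phi_t)$ be a time-consistent monetary utility process with
$\phi_0=\phi_0^\Q$, where $\Q\subset\D_0$ is convex and closed in $\A$.\\[1mm]
{\bf 1.} The sets $\Q$, $\Q\cap\D^+$ and $\Q\cap\D^e$ are stable under
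concatenation.\\
{\bf 2.} If $\phi_0$ is relevant, then $\Q\cap\D^+\ne\emptyset$ and
$\phi_\theta=\phi^\Q_\theta=\phi_\theta^{\Q\cap\D^+}$ for all $\theta$. Moreover,
$\phi_\theta=\phi_\theta^{\Q\cap\D^e}$ whenever $\Q\cap\D^e\ne\emptyset$, in
particular if $T<\infty$.
\end{theorem}
\begin{proof}
For $Z\in\Z_\theta$ and $A\in\F_\theta$ we have $R_\theta(1_AZ)=0$. So
$\ang{1_AZ,a}\ge\phi_0(1_AZ)=0$ for all $a\in\Q$, that is,
\begin{equation}\label{pos}
\ang{Z,a}_\theta\ge0\qquad\text{for all }Z\in\Z_\theta,\ a\in\Q.
\end{equation}

1. For $a,b\in\Q$, the process $c=a\oplus^\theta_Ab$ inherits the inequality
\eqref{pos} from $a$ and $b$. Hence, by \eqref{tail} and \eqref{head},
$$
\ang{X,c}\ge\ang{R_\theta X,c}=\ang{R_\theta X,a}\ge\phi_0(R_\theta X)
=\phi_0(X)\qquad\text{for all }X\in\R.
$$
So $c$ cannot be strictly separated from $\Q$, and $c\in\Q$ by the Hahn--Banach
theorem.

2. It suffices to consider $\theta=t$. With $Z=X-R_tX$, \eqref{pos} says
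$\phi_t(X)\le\phi^\Q_t(X)$. Suppose $\phi_t(X)+\varepsilon\le\phi^\Q_t(X)$ on a
non-null set $A\in\F_t$, for some $\varepsilon>0$. Then
$Y:=1_A(X-\phi_t(X)-\varepsilon)1_{[t,\infty)}$ satisfies $\ang{Y,a}\ge0$ for
all $a\in\Q$. Therefore
$$
0\le\phi_0(Y)=\phi_0(R_tY)=\phi_0(-\varepsilon1_A1_{[t,\infty)}),
$$
contrary to relevance. Thus $\phi_t=\phi_t^\Q$.

In particular $\phi^\Q_t(0)=0$, and countably many elements of $\Q$ realize this
essential infimum. Collecting them for all $t$, we get $a^1,a^2,\ldots\in\Q$
with $\sup_nm_t(a^n)>0$ for every $t$. Then $e:=\sum_n2^{-n}a^n\in\Q\cap\D^+$.
For $a\in\Q$ and $0<\lambda<1$, the process $(1-\lambda)a+\lambda e$ lies in
$\Q\cap\D^+$. As $\lambda\downarrow0$, its quotient tends to that of $a$ on
$\{m_t(a)>0\}$. Hence $\phi_t^{\Q\cap\D^+}=\phi_t^\Q$. The same mixing with an
$e\in\Q\cap\D^e$ gives the last claim.
\end{proof}

\begin{theorem}[CDK, Theorem 4.16, with $\D^+$ in place of $\D^e$]\label{cohsuf}
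If a non-empty set $\Q\subset\D^+$ is stable under concatenation, then
$\phi_t:=\phi^\Q_t$ defines a relevant time-consistent process of coherent
utility functionals.
\end{theorem}
\begin{proof}
Coherence is clear. For $A\in\F_s$ and any $a\in\Q$,
$$
\phi_t(-\varepsilon1_A1_{[s,\infty)})\le
-\varepsilon\,\E{1_Am_{s\vee t}(a)\mid\F_t}/m_t(a),
$$
and the right-hand side is negative on $A$. This is relevance.

Fix $t\le\theta$, $X\in\R$ and $a\in\Q$, and put $Z:=X-R_\theta X$. Consider the
non-negative variables $\ang{Z,c}_\theta$ with $c\in\Q$, $c\sim_\theta a$. They
are closed under minima, since for two such $c,c'$ the process
$c\oplus^\theta_Ac'$ equals $c'$ on $A$ and $c$ on $A^c$. The choices
$c=a\oplus^\theta b$, $b\in\Q$, show that their essential infimum is
$m_\theta(a)\phi_\theta(Z)=0$. By Lemma \ref{inter} and \eqref{tail},
$\ang{Z,\cdot}_t$ has essential infimum $0$ on each class within $\Q$. By
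\eqref{head}, $\ang{R_\theta X,\cdot}_t$ and $m_t$ are constant on classes.
Minimizing first within each class gives
$$
\phi_t(X)=\einf_{a\in\Q}\frac{\ang{R_\theta X,a}_t+\ang{Z,a}_t}{m_t(a)}
=\einf_{a\in\Q}\frac{\ang{R_\theta X,a}_t}{m_t(a)}=\phi_t(R_\theta X).
$$
\end{proof}

\subsection{The concave case}

\begin{theorem}[CDK, Theorems 4.19 and 4.22]\label{main}
Let $(\phi_t)$ be a monetary utility process in which each $\phi_t$ is
represented by a local penalty function $\gamma_t$. Consider the condition
\begin{equation}\label{rec}
\gamma_\tau(a)=\esup_{b\in\D_\theta}\gamma_\tau(a\oplus^\theta b)
+\E{\gamma_\theta(a)\mid\F_\tau}\qquad\text{for all }a\in\D_\tau.
\end{equation}
{\bf 1.} If $(\phi_t)$ is time-consistent, then \eqref{rec} holds for all
$\tau\le\theta$ with $\phi^\#_\tau,\phi^\#_\theta$ in place of
$\gamma_\tau,\gamma_\theta$.\\
{\bf 2.} If \eqref{rec} holds for all deterministic $\tau$ and all
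$\theta\ge\tau$, then $(\phi_t)$ is time-consistent. For $T<\infty$, the pairs
$(\tau,\theta)=(t,t+1)$ suffice.
\end{theorem}
\begin{proof}
1. Write a general $X\in\R$ as $Y+Z$, where $Y$ is constant from $\theta$ on and
$Z\in\Z_\theta$. By Remark \ref{rem}.1, $\phi_\tau(Y+Z)=\phi_\tau(Y)$. Since $Y$
and $Z$ vary independently, Proposition \ref{key}.1 gives, for $a\in\D_\tau$,
$$
\phi^\#_\tau(a)
=\einf_{Y,Z}\crl{\ang{Y,a}_\tau-\phi_\tau(Y)+\ang{Z,a}_\tau}
=H(a)+\E{\phi^\#_\theta(a)\mid\F_\tau},
$$
where $H(a):=\einf_Y\{\ang{Y,a}_\tau-\phi_\tau(Y)\}\le0$. By \eqref{head}, $H$
is constant on classes. By Remark \ref{rem}.2, $\phi_\theta$ has a
representation, so $\phi_\theta^\#$ represents it. Proposition \ref{key}.2 with
$Z=0$ then shows that the last term has essential supremum $0$ on each class.
Hence $H(a)=\esup_{c\sim_\theta a}\phi^\#_\tau(c)$, which is the claim.

2. Let \eqref{rec} hold for a pair $(t,\theta)$. Denote the first term on its
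right-hand side by $H(a)\le0$; it is constant on classes. With
$Z:=X-R_\theta X$,
\begin{align*}
\phi_t(X)&=\einf_{a\in\D_t}\Big\{\big(\ang{R_\theta X,a}_t-H(a)\big)
+\big(\ang{Z,a}_t-\E{\gamma_\theta(a)\mid\F_t}\big)\Big\}\\
&=\einf_{a\in\D_t}\crl{\ang{R_\theta X,a}_t-H(a)}.
\end{align*}
Indeed, both brackets take values in $(-\infty,\infty]$. The first is constant
on classes by \eqref{head}, and the second has essential infimum $0$ on each
class by Proposition \ref{key}.2. The result depends on $X$ only through
$R_\theta X=R_\theta(R_\theta X)$, so $\phi_t(X)=\phi_t(R_\theta X)$. The last
sentence of the theorem follows from Remark \ref{rem}.3.
\end{proof}

\section{An example with infinite horizon}

The proviso $\Q\cap\D^e\ne\emptyset$ in Theorem \ref{cohnec} cannot be dropped.
Let $T=\infty$, let $B_1,B_2,\ldots$ be independent events with $P[B_t]=2^{-t}$,
and let $\F_t=\sigma(B_1,\ldots,B_t)$. Put $a_0:=0$ and $a_t:=1_{B_t}$ for
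$t\ge1$. Then $m_0(a)=1$ and $m_t(a)=1_{B_t}+2^{-t}$ for $t\ge1$, so
$a\in\D^+$. The set $\Q=\{a\}$ is closed, convex and stable under concatenation.
By Theorem \ref{cohsuf}, $(\phi^\Q_t)$ is relevant, coherent and
time-consistent, so it satisfies all hypotheses of Theorem 4.14 of CDK. However,
$$
P\Big[\sum_{s\ge2}a_s>0\Big]\le\sum_{s\ge2}2^{-s}=\frac12.
$$
Thus $\Q\cap\D^e=\emptyset$, and $\phi^{\Q\cap\D^e}_t=+\infty$.

The discrepancy comes from the proof of Proposition 3.22 of CDK. There,
relevance is applied to the event $\{\sum_{s\ge t}a_s=0\}$, which need not
belong to $\F_t$ when $T=\infty$. The event $\{m_t(a)=0\}$ always does, and this
leads to the set $\D^+$.

\bigskip\bigskip
\noindent{\bf\Large References}
\medskip

\noindent
Acciaio, B., F\"ollmer, H., Penner, I. (2012). {\sl Risk assessment for
uncertain cash flows: model ambiguity, discounting ambiguity, and the role of
bubbles.} Finance Stoch. {\bf 16}, 669--709.\\[2mm]
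Acciaio, B., Penner, I. (2011). {\sl Dynamic risk measures.} Advanced
Mathematical Methods for Finance, Springer, 1--34.\\[2mm]
Artzner, Ph., Delbaen, F., Eber, J.M., Heath, D. (1999). {\sl Coherent measures
of risk.} Math. Finance {\bf 9}, 203--228.\\[2mm]
Artzner, Ph., Delbaen, F., Eber, J.M., Heath, D., Ku, H. (2007). {\sl Coherent
multiperiod risk adjusted values and Bellman's principle.} Ann. Oper. Res.
{\bf 152}, 5--22.\\[2mm]
Bion-Nadal, J. (2008). {\sl Dynamic risk measures: time consistency and risk
measures from BMO martingales.} Finance Stoch. {\bf 12}, 219--244.\\[2mm]
Bion-Nadal, J. (2009). {\sl Time consistent dynamic risk processes.} Stoch.
Proc. Appl. {\bf 119}, 633--654.\\[2mm]
Cheridito, P., Delbaen, F., Kupper, M. (2004). {\sl Dynamic monetary risk
measures for bounded discrete-time processes.} arXiv:math/0410453. Revised
version: Electron. J. Probab. {\bf 11} (2006), 57--106.\\[2mm]
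Cheridito, P., Kupper, M. (2011). {\sl Composition of time-consistent dynamic
monetary risk measures in discrete time.} Int. J. Theor. Appl. Finance
{\bf 14}, 137--162.\\[2mm]
Delbaen, F. (2002). {\sl Coherent risk measures on general probability spaces.}
Advances in Finance and Stochastics, Springer, 1--37.\\[2mm]
Delbaen, F. (2006). {\sl The structure of m-stable sets and in particular of the
set of risk neutral measures.} In Memoriam Paul-Andr\'e Meyer, Springer,
215--258.\\[2mm]
Dunford, N., Schwartz, J.T. (1958). Linear Operators, Part I.
Interscience.\\[2mm]
Ferrari, M., Laeven, R.J.A., Rosazza Gianin, E., Zullino, M. (2026).
{\sl Time-consistency of cash-subadditive risk measures: the infimal cocycle
property.} arXiv:2611.34192.\\[2mm]
F\"ollmer, H., Penner, I. (2006). {\sl Convex risk measures and the dynamics of
their penalty functions.} Statist. Decisions {\bf 24}, 61--96.\\[2mm]
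F\"ollmer, H., Schied, A. (2002). {\sl Convex measures of risk and trading
constraints.} Finance Stoch. {\bf 6}, 429--447.\\[2mm]
Frittelli, M., Rosazza Gianin, E. (2002). {\sl Putting order in risk measures.}
J. Banking Finance {\bf 26}, 1473--1486.\\[2mm]
Neveu, J. (1975). Discrete-Parameter Martingales. North-Holland.

\end{document}
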